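\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Hamiltonians of Paley-Wiener canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the spectral measure of a canonical system is sampling for the Paley-Wiener spaces, the inverse spectral problem can be solved by truncated Toeplitz operators or by periodic approximations. We consider the problem of Makarov and Poltoratski of describing the Hamiltonians $H$ of such systems. We give a necessary and sufficient condition, an inequality for test functions which involves only $H$, and determine its relation to smoothness. For a det-normalized $H$, the system $cH$ is Paley-Wiener for every continuous scalar factor $c\asymp1$ if and only if $H$ has locally bounded variation. It is Paley-Wiener for a dense set of factors as soon as $H$ has more than half a derivative in $L^2$, and the exponent one half is sharp.
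\end{abstract}

\maketitle

\section{Introduction}

Most self-adjoint spectral problems of second order in one dimension can be written as a canonical Hamiltonian system
\begin{equation}\label{CS}
\Omega\dot X(t)=zH(t)X(t),\quad t\geqslant 0,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The Krein-de Branges theory \cite{dB,Rem,Rom} attaches to \eqref{CS} a spectral measure $\mu$ and a chain of Hilbert spaces of entire functions. Our Hamiltonians $H=(h_{jk})$ will have the following properties:
\begin{itemize}
\item $H(t)$ is a real positive definite $2\times2$ matrix for almost every $t$,
\item $H$ is integrable on every interval $[0,a]$,
\item $\int_0^\infty\sqrt{\det H}\,dt=\infty$.
\end{itemize}
After a change of variable one may then assume that $\det H=1$.

The general theory shows that $\mu$ essentially determines $H$, but does not provide formulas. Formulas are available for Paley-Wiener (PW) systems, whose spectral measures are sampling for all Paley-Wiener spaces. Their Hamiltonians are found by inverting truncated Toeplitz operators \cite{BR,Bes,MP}. For even measures, Poltoratski and Zhang \cite{PZ} obtained them as limits of the step functions generated by periodizations of $\mu$.

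It is natural to ask which Hamiltonians these methods can recover. The PW-measures have an elementary description \cite{MP}. The description of their Hamiltonians was left open in \cite{MP}, and the recent survey \cite{MPZ} lists it as a difficult problem already for diagonal $H$. The sufficient condition given there is $H\in W^{1,1}_{loc}$. In the other direction, Bessonov \cite{Bes} proved that an even PW-measure produces a Muckenhoupt weight $h_{11}$.

We first give a necessary and sufficient condition, theorem \ref{crit}. It is a testing condition rather than a smoothness condition. Theorem \ref{nec} shows that it forces half a derivative of $H$. Theorem \ref{zyg} shows that in a Zygmund-type class, which contains unbounded Hamiltonians, it reduces to the Muckenhoupt condition and a condition at the origin.

Our main results, theorems \ref{BV} and \ref{half}, determine what smoothness can and cannot decide. Let $\det H=1$ and consider the Hamiltonians $cH$, where the scalar function $c$ is continuous, bounded and bounded away from zero. After normalization they are obtained from $H$ by $C^1$ changes of variable. We prove that
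\begin{itemize}
\item $cH$ is PW for all $c$ if and only if $H$ has locally bounded variation; for every other $H$, a generic $c$ gives a system which is not PW;
\item $cH$ is PW for a dense set of $c$ if $H\in W^{\alpha,2}_{loc}$ with $\alpha>1/2$; this fails for $\alpha\leqslant1/2$.
\end{itemize}
Thus the PW-class reaches down to half a derivative, and no condition invariant under $C^1$ changes of variable can describe it. We do not determine the exact class of $H$ for which some $cH$ is PW. It lies between $\bigcup_{\alpha>1/2}W^{\alpha,2}_{loc}$ and the Besov-type class of theorem \ref{nec}.

Bounds for the solutions of \eqref{CS} which are uniform in real $z$ also appear as energy estimates for hyperbolic equations and in the control theory of strings. For bounded coefficients they are known under bounded variation and Zygmund conditions \cite{CDS,Ta,CDFM,FZ}. They can fail for H\"older coefficients \cite{CDS,CZ}, even generically \cite{GG}. To our knowledge, a negative result for each individual $H$ of unbounded variation, and a positive result for each $H$ with more than half a derivative, are new in that setting as well.

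The paper has three further sections. Section \ref{prelim} collects the necessary facts on de Branges chains. Section \ref{direct} contains the criterion and its explicit consequences. The main results are stated and proved in section \ref{scalar}.

\section{De Branges chains and PW-measures}\label{prelim}

A change of the variable $t$ does not affect the spectral measure, and the substitution $s=\int_0^t\sqrt{\det H}$ makes the determinant equal to $1$. From now on the letter $H$ denotes such a det-normalized Hamiltonian. We put $J=\Omega^{-1}$ and denote by $\av H_I$ the average of $H$ over an interval $I$. The notation $f\asymp g$ means that $f/g$ is bounded above and below by positive constants.

Note that $J^THJ=H^{-1}$, and that $NJN^T=J$ whenever $\det N=1$. The function
\[
\rho(s,t)=\tr\big(H(s)^{-1}H(t)\big)-2
\]
is non-negative, and
\begin{equation}\label{detav}
\det\av H_I=1+\frac1{2|I|^2}\iint_{I\times I}\rho(s,t)\,ds\,dt\geqslant1 .
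\end{equation}

Let $M(t,z)$ be the matrix solution of \eqref{CS} with $M(0,z)=I$, and let $X(t,z)=(u_t(z),v_t(z))^T$ be its first column. The de Branges space $B(E_t)$ of the function $E_t=u_t-iv_t$ has the reproducing kernel
\begin{equation}\label{kernel}
K_t(z,\zeta)=\frac1\pi\int_0^tX(s,\zeta)^*H(s)X(s,z)\,ds=\frac{X(t,\zeta)^*\,\Omega\,X(t,z)}{\pi(z-\bar\zeta)} .
\end{equation}
We use the following standard facts \cite{dB,Rem,Rom}.
\begin{itemize}
\item The map $f\mapsto\pi^{-1/2}\int_0^tf(s)^TH(s)X(s,z)\,ds$ is an isometry of $L^2(H;[0,t])$ onto $B(E_t)$. The spectral measure $\mu$ is Poisson-finite, and $B(E_t)\subset L^2(\mu)$ isometrically.
\item The entries of $M(t,\cdot)$ are entire functions of Cartwright class and of exponential type at most $t$. Moreover, $\log|X(t,iy)|\sim t|y|$ as $|y|\to\infty$.
\item The Weyl function $m$ is a Herglotz function with representing measure $\mu/\pi$. The vector $\psi(t,z)=M(t,z)(m(z),1)^T$ is proportional to $(m_t(z),1)^T$, where $m_t$ is the Weyl function of $H(t+\cdot)$.
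\end{itemize}

For $x\in\R$ the Hamiltonian
\[
H^x(t)=M(t,x)^TH(t)M(t,x)
\]
is det-normalized and has matrix solution $M(t,x)^{-1}M(t,x+z)$. Its spectral measure is the translate $\mu(x+\cdot)$.

Let $PW_t$ be the space of entire functions of exponential type at most $t$ which are square integrable on $\R$.

\begin{definition}
A system, or its Hamiltonian, is PW if for every $t>0$ we have $\|F\|_{L^2(\mu)}\asymp\|F\|_{L^2(\R)}$, $F\in PW_t$.
\end{definition}

For a det-normalized PW-system, $B(E_t)=PW_t$ as sets \cite{MP}. For an arbitrary system we have the following classical inclusion, cf.\ \cite[Theorem 26]{dB}.

\begin{lemma}\label{type}
If $F\in PW_s\cap L^2(\mu)$ and $t>s$, then $F\in B(E_t)$.
\end{lemma}

\begin{proof}
The entries of $(X(t,z)-X(t,0))/z$ lie in $B(E_t)$, so $X(t,x)/(x-i)\in L^2(\mu)$. Put
\[
\Phi(z)=\frac1\pi\int\frac{F(x)X(t,x)}{x-z}\,d\mu(x)-F(z)\psi(t,z).
\]
The singularities on $\R$ cancel. Hence $\Phi$ is entire, and it is of bounded type in both half-planes.

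Both $m_t$ and $n_t=-u_t/v_t$ are Herglotz functions, and $X^T\Omega\psi=1$. Therefore
\[
|X||\psi|=\frac{(1+|m_t|^2)^{1/2}(1+|n_t|^2)^{1/2}}{|m_t+n_t|}=O(|y|^3),\qquad z=iy .
\]
Since $t>s$, it follows that $\Phi(iy)\to0$ as $|y|\to\infty$. By Krein's theorem $\Phi$ has zero exponential type, and by the Phragm\'en-Lindel\"of principle $\Phi=0$. Multiplying by $X(t,z)^T\Omega$ we get $F(z)=\int F(x)\overline{K_t(x,z)}\,d\mu(x)$.
\end{proof}

\section{Direct spectral problems for PW-systems}\label{direct}

\subsection{A criterion}

We start with two estimates.

\begin{lemma}\label{est}
Let $H$ be PW and $a>0$. Uniformly in $0<t\leqslant a$, $x\in\R$ and $y>0$,
\[
K_t(x,x)\asymp t,\qquad K_t(x+iy,x+iy)\asymp\frac{\sinh 2ty}{y},\qquad \det\int_0^tH^x(s)\,ds\leqslant Ct^2 .
\]
\end{lemma}

\begin{proof}
The first two relations hold for the kernels of $PW_t$. They survive a passage to an equivalent norm, because $K_t(z,z)$ is the squared norm of the evaluation at $z$.

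Translates of $\mu$ have the same sampling constants, so in the last inequality we may take $x=0$. Let $\Gamma=\int_0^tH$ and $K=K_t$, so that $\Gamma_{11}=v_t'(0)=\pi K(0,0)$. Choose $\tau\in\R$ so that $w=u_t-\tau v_t$ satisfies $w'(0)=0$. The isometry sends the constant vector $(\tau,1)^T$ to $\pi^{-1/2}(1-w(z))/z$. Hence
\[
\frac{\det\Gamma}{\Gamma_{11}}\leqslant(\tau,1)\,\Gamma\,(\tau,1)^T=\frac1\pi\Big\|\frac{w-1}{z}\Big\|^2_{L^2(\mu)} .
\]
For real $\zeta$ we have $\pi(z-\zeta)K(z,\zeta)=w(\zeta)v_t(z)-v_t(\zeta)w(z)$. Differentiation at $\zeta=0$ gives
\[
K(0,0)\,\frac{w(z)-1}{z}=\frac{K(z,0)-K(0,0)}{z}-\partial_\zeta K(z,0).
\]
The operator $F\mapsto(F-F(0))/z$ has norm $O(t)$ on $PW_t$, and $K(\cdot,0)$ has norm $O(t^{1/2})$. The last term represents the functional $F\mapsto F'(0)$, whose norm is $O(t^{3/2})$. So the right-hand side has norm $O(t^{3/2})$, and $\det\Gamma\leqslant Ct\,\Gamma_{11}\leqslant Ct^2$.
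\end{proof}

For $f=(f_1,f_2)^T:[0,a]\to\R^2$ write $\|f\|^2=\int_0^af^THf\,dt$. We call $f\neq0$ a \emph{test function} on $[0,a]$ if it is absolutely continuous, $f_2(0)=0$ and $\|\dot f\|<\infty$. For such $f$ put
\[
V(f)=\|\dot f\|^2-\frac1{\|f\|^2}\Big(\int_0^a(f_1\dot f_2-f_2\dot f_1)\,dt\Big)^2 .
\]

\begin{theorem}\label{crit}
For a det-normalized Hamiltonian $H$ the following are equivalent.
\begin{enumerate}
\item $H$ is PW.
\item For every $a>0$, all test functions on $[0,a]$ satisfy
\[
\|f\|^2+V(f)\asymp f_1(0)^2+V(f).
\]
\item For every $a>0$, $\ \int_0^aX(t,x)^TH(t)X(t,x)\,dt\asymp1$ for $x\in\R$.
\end{enumerate}
\end{theorem}

Condition (2) is a relative of the resolvent tests of control theory \cite{Mi}. The localization used below is a common device of sampling theory.

\begin{proof}
Expanding the square, we find
\[
V(f)=\min_{x\in\R}\int_0^ar_x^TH^{-1}r_x\,dt,\qquad r_x=\Omega\dot f-xHf .
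\]

(1)$\Rightarrow$(2). Let $x$ be the point of minimum and $\Gamma=\int_0^aH^x$. By variation of constants, $f=f_1(0)X(\cdot,x)+g$, where
\[
g(t)=M(t,x)Jy(t),\qquad y(t)=\int_0^tM(s,x)^Tr_x(s)\,ds .
\]
By the Cauchy-Schwarz inequality, $(e^Ty)^2\leqslant V(f)\,e^T\Gamma e$ for all $e\in\R^2$. This means that $y^T\Gamma^{-1}y\leqslant V(f)$. Since $H^x\leqslant\tr(\Gamma^{-1}H^x)\,\Gamma$ and $J^T\Gamma J=(\det\Gamma)\Gamma^{-1}$, we obtain $\|g\|^2\leqslant2V(f)\det\Gamma$. By lemma \ref{est}, $\det\Gamma\leqslant C$ and $\|X(\cdot,x)\|\asymp1$. Now (2) follows from the triangle inequality.

(2)$\Rightarrow$(3). The solution $f=X(\cdot,x)$ is a test function with $V(f)=0$ and $f_1(0)=1$.

(3)$\Rightarrow$(1). We are given that $K_a(x,x)\asymp1$. The functions $K_a(\cdot,x)$ are therefore uniformly bounded on $\R$. By Bernstein's inequality there is $\delta>0$ such that $K_a(\cdot,x)\geqslant\delta$ on $[x-\delta,x+\delta]$ for all $x$. Their squared norms in $L^2(\mu)$ equal $K_a(x,x)$, so $\mu([x-\delta,x+\delta])\leqslant C$. By the Plancherel-P\'olya inequality, $\|F\|_{L^2(\mu)}\leqslant C_t\|F\|_{L^2(\R)}$ on every $PW_t$.

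Now let $F\in PW_t$, $a=t+2$ and $\varphi(z)=z^{-1}\sin z$. By lemma \ref{type}, $F\varphi(\cdot-x)\in B(E_a)$, and so
\[
|F(x)|^2\leqslant K_a(x,x)\int|F(s)|^2\varphi(s-x)^2\,d\mu(s).
\]
Integration in $x$ gives $\|F\|_{L^2(\R)}\leqslant C\|F\|_{L^2(\mu)}$.
\end{proof}

\subsection{Half a derivative is necessary}

The next statement is a local counterpart of the entropy estimates of Bessonov and Denisov \cite{BD1,BD2}, whose method we adapt.

\begin{theorem}\label{nec}
If $H$ is PW, then for every $a>0$ and $0<\ell\leqslant a$,
\begin{equation}\label{B}
\iint_{s,t\in[0,a],\ |s-t|<\ell}\rho(s,t)\,ds\,dt\leqslant C_a\ell^2,\qquad \av{h_{11}}_{[0,\ell]}\asymp1 .
\end{equation}
\end{theorem}

By \eqref{detav}, this contains the matrix Muckenhoupt condition
\begin{equation}\label{A2}
\sup_{I\subset[0,a]}\det\av H_I<\infty .
\end{equation}
For $H=\diag(h,1/h)$ we have $\rho(s,t)\geqslant(\log h(s)-\log h(t))^2$, so $\log h$ belongs locally to the Besov space $B^{1/2}_{2,\infty}$.

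\begin{proof}
The second relation is $K_\ell(0,0)\asymp\ell$. For the first, let $I_n=[n\ell,(n+2)\ell]$, $0\leqslant n\leqslant a/\ell$. By \eqref{detav} it suffices to bound $\sum_n(\det\av H_{I_n}-1)$. The term $n=0$ is bounded by lemma \ref{est}.

Put $y=1/\ell$, $X=X(t,iy)$ and $k(t)=\pi K_t(iy,iy)$. By \eqref{kernel}, $XX^*=yk\,(S-i\Omega)$, where $S=S(t)$ is real and positive definite with $\det S=1$. Since $\dot X=iyJHX$,
\[
\dot k=yk\tr(HS),\qquad \dot S=y\big(2H^{-1}-\tr(HS)\,S\big).
\]
Let $e^{\pm d(t)}$, $d\geqslant0$, be the eigenvalues of $HS$, and let $q=2\cosh d-2$. The first equation and lemma \ref{est} give
\[
y\int_\ell^{3a}q\,dt=\log\frac{k(3a)}{k(\ell)}-2y(3a-\ell)\leqslant C .
\]
Thus the numbers $q_n=y\int_{I_n}q\,dt$ satisfy $\sum_{n\geqslant1}q_n\leqslant2C$.

The second equation gives $\|S^{-1/2}\dot SS^{-1/2}\|=2y\sinh d\leqslant y(q+2\sqrt q)$. Hence $S(n\ell)\leqslant e^{\eta}S(t)$ on $I_n$, where $\eta\leqslant C\sqrt{q_n}$. It follows that on $I_n$
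\[
\tr\big(H(t)S(n\ell)\big)\leqslant2\cosh(d(t)+\eta)\leqslant2+C\big(q(t)+q_n\big).
\]
Averaging, we get $2\sqrt{\det\av H_{I_n}}\leqslant\tr\big(\av H_{I_n}S(n\ell)\big)\leqslant2+Cq_n$. It remains to sum over $n\geqslant 1$.
\end{proof}

\subsection{Hamiltonians of Zygmund type}

We measure the distance from $H$ to affine matrix functions $L$ on an interval $I$ by
\[
\beta(I)=\inf_L\frac1{|I|}\int_I\big\|\av H_I^{-1/2}\big(H(t)-L(t)\big)\av H_I^{-1/2}\big\|\,dt .
\]
The choice $L=0$ shows that $\beta(I)\leqslant2$.

\begin{definition}
$H$ is of Zygmund type if for every $a>0$ the sums $\sum_j\beta(I_j)$ are bounded over all families of disjoint intervals $I_j\subset[0,a]$ of equal length.
\end{definition}

Hamiltonians of locally bounded variation are of Zygmund type, since then $\beta(I)\leqslant C\operatorname{Var}_IH$. So are those from the classical Zygmund class, for which $\beta(I)\leqslant C|I|$.

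\begin{theorem}\label{zyg}
A Hamiltonian of Zygmund type is PW if and only if for every $a>0$ it satisfies \eqref{A2} and $\av{h_{11}}_{[0,\ell]}\asymp1$, $0<\ell\leqslant a$.
\end{theorem}

The corrected energy in the proof goes back to Tarama \cite{Ta}, see also \cite{CDFM}. The new point is that $H$ need not be bounded.

\begin{proof}
Necessity follows from theorem \ref{nec}. For sufficiency we show that, for large $|x|$,
\begin{equation}\label{gram}
\int_0^aH^x(t)\,dt\asymp\av H_{[0,1/|x|]}
\end{equation}
in the sense of quadratic forms. The upper-left entries in \eqref{gram} then give condition (3) of theorem \ref{crit}. The determinant on the left is at least $a^2$ and the one on the right is bounded, so it is enough to prove the upper estimate.

If $I'\subset I\subset[0,2a]$ and $|I'|\geqslant\delta|I|$, then $\av H_{I'}\leqslant\delta^{-1}\av H_I$. By \eqref{detav} and \eqref{A2}, the two averages are comparable, with constants depending on $\delta$.

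Let $s=\Lambda/|x|\leqslant a/2$, with a large constant $\Lambda$ to be chosen. Let $\eta\geqslant0$ be a smooth even function with integral $1$, supported in $[-1,1]$ and positive on $[-1/2,1/2]$. For $t\geqslant s$ define
\[
G_0=H*\big(s^{-1}\eta(\cdot/s)\big),\qquad G=G_0/\sqrt{\det G_0}.
\]
Fix a cell $Q_n=[ns,(n+1)s]$, $1\leqslant n\leqslant a/s$. Put $I_n=[(n-1)s,(n+2)s]$ and $\beta_n=\beta(I_n)$. Our constructions commute with the substitutions $H\mapsto N^THN$, $N\in SL_2(\R)$. So, when working on $Q_n$, we may assume that $\av H_{I_n}$ is a scalar matrix. Then $G_0\asymp I$ on $Q_n$.

Let $L$ be a best affine approximation on $I_n$. Convolution does not change $L$, so on $Q_n$
\[
\|(G_0-L)^{(k)}\|\leqslant C\beta_ns^{-k},\quad k=0,1,2,\qquad\text{and}\qquad\av{\|H-G_0\|}_{Q_n}\leqslant C\beta_n .
\]
Since $\det H=1$ and $\det G_0\leqslant C$, we have $0\leqslant\det G_0-1\leqslant C\|H-G_0\|$. Hence the quadratic polynomial $\det L-1$ is $O(\beta_n)$ in the mean on $Q_n$, and its $k$-th derivative is $O(\beta_ns^{-k})$. It follows that $\tr(G_0^{-1}\dot G_0)=O(\beta_n/s)$ and $\det\dot G_0=O(\beta_n/s^2)$. These two quantities control $\|\dot G_0\|^2$, and we conclude that on $Q_n$
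\[
\|\dot G\|^2+\|\ddot G\|\leqslant C\beta_ns^{-2},\qquad\av{\|H-G\|}_{Q_n}\leqslant C\beta_n .
\]

The identity $GJG=J$ shows that $B=\frac12\dot GJG$ is symmetric and that $BJG-GJB=-\dot G$. Put $S=G+B/x$. If $\Lambda$ is large enough, then $G/2\leqslant S\leqslant2G$. For every real solution $Y$ of $\dot Y=xJHY$,
\[
\frac d{dt}Y^TSY=Y^T\Big(\frac{\dot B}x+x\big(SJ(H-G)-(H-G)JS\big)\Big)Y .
\]
Therefore the variation of $\log Y^TSY$ on $Q_n$ is at most $C\Lambda\beta_n$. The intervals $I_n$ form three families with disjoint interiors, so $\sum\beta_n\leqslant C$.

On $[0,s]$ we use the normalization of $I_1$. There $|x|\int_0^s\|H\|\leqslant C\Lambda$, and Gronwall's inequality gives $|Y(t)|\leqslant C|Y(0)|$. Altogether, the integral of $Y^THY$ over each cell, including $[0,s]$, is at most $Cs\,Y(0)^T\av H_{I_1}Y(0)$. Summing over the cells we obtain the upper estimate in \eqref{gram}.
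\end{proof}

\begin{example}
Let $H=\diag(h,1/h)$ with $h(t)=|t-t_0|^\kappa$, $0<|\kappa|<1$. An interval at distance $d\geqslant|I|$ from $t_0$ has $\beta(I)\leqslant C(|I|/d)^2$, so $H$ is of Zygmund type. It also satisfies \eqref{A2}. If $t_0>0$, the system is PW although $H$ is unbounded. If $t_0=0$ it is not, and \eqref{gram} gives $K_a(x,x)\asymp|x|^{-\kappa}$ for large $|x|$.
\end{example}

\section{Scalar multiples of a Hamiltonian}\label{scalar}

Let $\mathcal C$ be the set of continuous functions $c$ on $[0,\infty)$ with $0<\inf c\leqslant\sup c<\infty$, equipped with the supremum norm. For a det-normalized $H$ put
\[
\mathcal P(H)=\{c\in\mathcal C:\ cH\text{ is PW}\}.
\]
The det-normalized form of $cH$ is $H\circ\sigma^{-1}$, where $\sigma(t)=\int_0^tc$. We write $K^c_t$ for the kernels \eqref{kernel} of the system $cH$.

\subsection{Bounded variation}

\begin{theorem}\label{BV}
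If $H$ agrees almost everywhere with a function of locally bounded variation, then $\mathcal P(H)=\mathcal C$. Otherwise $\mathcal P(H)$ is of the first category in $\mathcal C$.
\end{theorem}

We treat $c$ as a control and use extremal norms, in the spirit of Barabanov \cite{Bar}. The main observation is that the growth of the areas of their unit balls controls the variation of $H$.

\begin{proof}
Bounded variation is preserved by a change of variable, so the first statement follows from theorem \ref{zyg}. Suppose that $\mathcal P(H)$ is not of the first category, and fix $a>0$. We will show that $H$ has bounded variation on $[0,a]$.

The sets of $c\in\mathcal C$ satisfying
\begin{equation}\label{Un}
t/n\leqslant\pi K^c_t(x,x)\leqslant nt\qquad\text{for all }t\leqslant2a,\ x\in\R,
\end{equation}
are closed, and by lemma \ref{est} they cover $\mathcal P(H)$. So one of them has an interior point $c_0$. Thus there is $\epsilon\in(0,1)$ such that \eqref{Un} holds for all continuous $c$ with $|c-c_0|\leqslant\epsilon c_0$ on $[0,2a]$. By bounded pointwise approximation it holds for all measurable $c$ with this property. We call such $c$ admissible.

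Fix $t_0\in(0,a)$ and a large $x>0$. The constants below do not depend on $t_0$ or $x$.

\smallskip
\emph{Step 1: a family of convex sets.} For $t\leqslant a$ and $e\in\R^2$ define
\[
\|e\|_t^2=\sup_c\int_t^{2a}Y^TcHY\,ds,\qquad\text{where }\ \dot Y=xcJHY,\quad Y(t)=e,
\]
and the supremum is over admissible $c$. This is a norm. Let $D_t$ be its unit ball and $A(t)$ the area of $D_t$. Admissible functions can be concatenated, so for each of them the flow from time $s$ to time $t>s$ maps $D_s$ into $D_t$. The flow preserves area. Hence $A$ is non-decreasing.

The choice $c=c_0$ and \eqref{detav} show that $D_t$ lies in an ellipse of area at most $\pi/\int_a^{2a}c_0$. Thus $A(t)\leqslant C$.

For a lower bound, let $X_0$ be the solution $X$ of the system $c_0H$. Put $x'=x+\delta/t_0$, where $\delta=(2n^2\sup c_0)^{-1}$. If $x$ is large, then $c_0x'/x$ is admissible. So by \eqref{Un} both $e=X_0(t_0,x)$ and $e'=X_0(t_0,x')$ have $\|\cdot\|_{t_0}^2\leqslant2an$.

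The function $\pi K^{c_0}_{t_0}(\cdot,x)$ has exponential type at most $t_0\sup c_0$. It is bounded on $\R$ by $nt_0$, and its value at $x$ is at least $t_0/n$. By Bernstein's inequality its value at $x'$ is at least $t_0/(2n)$. Now \eqref{kernel} gives $|\det(e,e')|\geqslant\delta/(2n)$. As $D_{t_0}$ is convex and symmetric, we conclude that
\[
C^{-1}\leqslant A(t)\leqslant C,\qquad t_0\leqslant t\leqslant a .
\]

\smallskip
\emph{Step 2: a transport inequality.} Let $e_\theta=(\cos\theta,\sin\theta)^T$ and
\[
H_\theta(t)=e_\theta^TH(t)e_\theta,\qquad U(t,\theta)=\tfrac12\|e_\theta\|_t^{-2}.
\]
The measure $U(t,\theta)\,d\theta$ on the circle $\T$ gives the areas of the sectors of $D_t$. The direction of a solution $Y$ moves according to $\dot\theta=xcH_\theta$. By step 1, the image of $U(s,\theta)\,d\theta$ under this flow is at most $U(t,\theta)\,d\theta$ for $t>s$. In other words, the pull-back of $U(t,\theta)\,d\theta$ to time $t_0$ is non-decreasing in $t$. Taking $c=(1\pm\epsilon)c_0$, we obtain, in the sense of distributions on $(t_0,a)\times\T$,
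\[
\nu_\pm:=\partial_tU+(1\pm\epsilon)\,xW\geqslant0,\qquad W=\partial_\theta(c_0H_\theta U).
\]
Testing on functions of $t$ alone shows that the measures $\nu_\pm$ have mass at most $A(a)\leqslant C$. Solving for $W$ and $\partial_tU$, we see that these are measures too, with total variations
\begin{equation}\label{TV}
\|W\|\leqslant C/x,\qquad\|\partial_tU\|\leqslant C .
\end{equation}

\smallskip
\emph{Step 3: the limit $x\to\infty$.} Since $\det H=1$, the function $P_t(\theta)=(2\pi H_\theta(t))^{-1}$ is a probability density on $\T$. The mean of $H_\theta U$ with respect to it is $A(t)/2\pi$. Therefore
\[
\|U(t,\cdot)-A(t)P_t\|_{L^1(\T)}\leqslant2\pi\operatorname{Var}_\theta(H_\theta U).
\]
By \eqref{TV}, the integral of the right-hand side over $(t_0,a)$ is $O(1/x)$. Also by \eqref{TV},
\[
\int_{t_0}^{a-s}\|U(t+s,\cdot)-U(t,\cdot)\|_{L^1(\T)}\,dt\leqslant Cs,\qquad s>0 .
\]
Since $A(t)=\|U(t,\cdot)\|_{L^1(\T)}\geqslant C^{-1}$, the same holds for $U/A$. Hence
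\[
\int_{t_0}^{a-s}\|P_{t+s}-P_t\|_{L^1(\T)}\,dt\leqslant Cs+C/x .
\]
The left-hand side does not depend on $x$. Let $x\to\infty$ and then $t_0\to0$. It follows that $t\mapsto P_t$ agrees almost everywhere on $(0,a)$ with an $L^1(\T)$-valued function of bounded variation.

The range of such a function is relatively compact, hence uniformly integrable. The density $P_t$ concentrates near two points when $\|H(t)\|$ is large, so $H$ is essentially bounded on $(0,a)$. Finally, the identity
\[
H_\theta(t)-H_\theta(s)=2\pi H_\theta(t)H_\theta(s)\big(P_s(\theta)-P_t(\theta)\big)
\]
gives $\|H(t)-H(s)\|\leqslant C\|P_t-P_s\|_{L^1(\T)}$. Thus $H$ has bounded variation on $[0,a]$.
\end{proof}

\subsection{Beyond bounded variation}

For $1\leqslant r<2$ let $\|g\|_{r,I}$ be the $r$-variation of a continuous function $g$ on $I$, that is, the supremum of $(\sum|g(t_{k+1})-g(t_k)|^r)^{1/r}$ over partitions of $I$. By Young's theorem \cite{Y}, Stieltjes integrals of continuous functions of finite $r$-variation exist, obey the usual rules of calculus, and satisfy
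\begin{equation}\label{young}
\Big\|\int f\,dg\Big\|_{r,I}\leqslant C_r\big(\sup_I|f|+\|f\|_{r,I}\big)\|g\|_{r,I}.
\end{equation}
The following lemma is standard. For its use in scattering problems see \cite{OSTTW}.

\begin{lemma}\label{ode}
Let $\phi_0,\gamma,\xi$ be continuous functions of finite $r$-variation on $[0,a]$, $r<2$, and let $d\xi=i\xi\,d\phi_0+\bar\xi\,d\gamma$. Then $|\xi(t)|\asymp|\xi(0)|$, with constants depending only on $r$ and on a bound for the $r$-variations of $\phi_0$ and $\gamma$.
\end{lemma}

\begin{proof}
Split $[0,a]$ into a controlled number of intervals $I$ on which $\|\phi_0\|_{r,I}+\|\gamma\|_{r,I}\leqslant1/(4C_r)$. By \eqref{young}, $\|\xi\|_{r,I}\leqslant\frac14(|\xi(s)|+2\|\xi\|_{r,I})$ for any $s\in I$. So $\|\xi\|_{r,I}\leqslant|\xi(s)|/2$.
\end{proof}

We write $H\in W^{\alpha,2}_{loc}$ if the entries of $H$ belong to the Sobolev space $W^{\alpha,2}(0,a)$ for every $a$.

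\begin{theorem}\label{half}
If $H\in W^{\alpha,2}_{loc}$ for some $\alpha>1/2$, then $\mathcal P(H)$ is dense in $\mathcal C$. If $H$ does not satisfy \eqref{B}, then $\mathcal P(H)$ is empty.
\end{theorem}

The factors $c$ will be random. Random changes of variable were used for Fourier series by Kozma and Olevskii \cite{KO}.

\begin{proof}
The conditions \eqref{B} are invariant under bi-Lipschitz changes of variable, so the second statement follows from theorem \ref{nec}. For the first one we may assume that $\alpha<1$. Fix $c_0\in\mathcal C$ and a small $\epsilon>0$.

\smallskip
\emph{Step 1: the random factor.} Let $b$ be a smooth function supported in $(-1/2,3/2)$ and equal to $1$ on $[0,1]$. Let $\omega_{j,n}$, $j\geqslant1$, $n\in\mathbb Z$, be independent random variables with a common smooth density supported in $[-1,1]$. Put
\[
\sigma(t)=\int_0^tc_0+\epsilon\sum_{j,n}j^{-2}2^{-j}\omega_{j,n}\,b(2^jt-n),\qquad c=\dot\sigma .
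\]
The series for $c$ converges uniformly and $|c-c_0|\leqslant C\epsilon$. We will show that $c\in\mathcal P(H)$ almost surely. By theorem \ref{crit} it suffices to prove, for each integer $a$, that almost surely $K_a^c(x,x)\asymp1$ on $\R$.

\smallskip
\emph{Step 2: reduction to a linear estimate.} Let $p=1/\alpha$ and fix $r\in(p,2)$. The Sobolev inequality
\[
\|H(t)-H(s)\|\leqslant C|t-s|^{\alpha-1/2}[H]_{W^{\alpha,2}(s,t)}
\]
and H\"older's inequality give $\|H\|_{p,I}\leqslant C|I|^{\alpha-1/2}$ for $I\subset[0,a]$, cf.\ \cite{FV}. So if $Q_n=[n2^{-j},(n+1)2^{-j}]$ are the dyadic cells in $[0,a]$, then
\begin{equation}\label{cells}
\sum_n\|H\|_{r,Q_n}^r\leqslant\max_n\|H\|_{p,Q_n}^{r-p}\,\|H\|^p_{p,[0,a]}\leqslant C2^{-j\kappa},\qquad\kappa=(\alpha-\tfrac12)(r-p).
\end{equation}

Let $N=H^{1/2}$ and let $X$ be the solution of the system $cH$ at a real point $x$. Then $Y=NX$ satisfies
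\[
dY=xcJY\,dt+(dN\,N^{-1})Y .
\]
Identify $\R^2$ with $\C$, so that $J$ becomes multiplication by $i$. The Young integral $\int dN\,N^{-1}$ is traceless. It therefore acts as $Y\mapsto i\phi_0Y+\phi\bar Y$, with a real $\phi_0$ and a complex $\phi$. By \eqref{young}, the $r$-variations of $\phi_0$ and $\phi$ on any $I\subset[0,a]$ are at most $C\|H\|_{r,I}$. The function $\xi=e^{-ix\sigma}Y$ satisfies
\[
d\xi=i\xi\,d\phi_0+\bar\xi\,d\gamma_x,\qquad\gamma_x(t)=\int_0^te^{-2ix\sigma}\,d\phi .
\]
Moreover, $\pi K^c_a(x,x)=\int_0^ac|\xi|^2dt$ and $|\xi(0)|^2=h_{11}(0)$. By lemma \ref{ode}, it remains to show that almost surely
\begin{equation}\label{goal}
\sup_{x\in\R}\|\gamma_x\|_{r,[0,a]}<\infty .
\end{equation}
Since $d\gamma_{x+x'}=e^{-2ix'\sigma}d\gamma_x$, inequality \eqref{young} allows us to consider only integers $x$ with large $|x|$.

\smallskip
\emph{Step 3: cancellation.} Fix $\eta>0$ so small that $2r\eta\leqslant(1-\eta)\kappa$. Given $x$, choose $j$ with $2^j\leqslant|x|^{1-\eta}<2^{j+1}$. The total variation of $e^{-2ix\sigma}$ on a cell $Q_n$ is $O(|x|^\eta)$. So by \eqref{young},
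\[
\|\gamma_x\|_{r,Q_n}\leqslant d_n:=C|x|^\eta\|H\|_{r,Q_n},
\]
where the numbers $d_n$ are not random.

Let $\Delta_n$ be the increment of $\gamma_x$ on $Q_n$. Condition on all the variables except $\omega_{j,n}$ with this $j$ and even $n$. On an even cell $Q_n$ the $n$-th bump of level $j$ equals $1$, and the other even bumps vanish. Hence
\[
\Delta_n=\exp\big(-2i\epsilon xj^{-2}2^{-j}\omega_{j,n}\big)\Delta_n',
\]
where $\Delta_n'$ is fixed and $|\Delta_n'|\leqslant d_n$. These increments are conditionally independent. Since $|x|2^{-j}\geqslant|x|^\eta$ and the density of $\omega_{j,n}$ is smooth, their means are at most $Cd_n/|x|$ in absolute value. The same applies to odd $n$.

There are at most $a|x|$ cells. So, for a block of consecutive cells, the sum of the means is $O\big((\sum d_n^2)^{1/2}\big)$. By Hoeffding's inequality,
\begin{equation}\label{block}
\Big|\sum_{n_1\leqslant n\leqslant n_2}\Delta_n\Big|\leqslant C|x|^\eta\Big(\sum_{n_1\leqslant n\leqslant n_2}d_n^2\Big)^{1/2}\leqslant C|x|^\eta\Big(\sum_{n_1\leqslant n\leqslant n_2}d_n^r\Big)^{1/r}
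\end{equation}
outside an event of probability $O(\exp(-|x|^{2\eta}))$. The number of blocks is at most $(a|x|)^2$. By the Borel-Cantelli lemma, almost surely \eqref{block} holds for all blocks and all large integers $|x|$.

Every interval of a partition of $[0,a]$ consists of at most one block and at most two pieces of cells. Therefore \eqref{block} and \eqref{cells} give
\[
\|\gamma_x\|^r_{r,[0,a]}\leqslant C|x|^{r\eta}\sum_nd_n^r\leqslant C|x|^{2r\eta-(1-\eta)\kappa}\leqslant C .
\]
This proves \eqref{goal}.
\end{proof}

Combining the last two theorems we see why the criterion of theorem \ref{crit} cannot be replaced by a smoothness condition.

\begin{corollary}
Let $H\in W^{\alpha,2}_{loc}$, $\alpha>1/2$, not be of locally bounded variation. Then both $\mathcal P(H)$ and its complement are dense in $\mathcal C$. In particular, no condition on det-normalized Hamiltonians which is invariant under bi-Lipschitz $C^1$ changes of variable is equivalent to the PW property.
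\end{corollary}

We close with two examples which show that the exponents in our results are exact.

\begin{example}
Let $H=\diag(h,1/h)$ with $h(t)=\log\log(10+1/t)$. Then $H\in W^{1/2,2}_{loc}$, but $\av h_{[0,\ell]}\to\infty$ as $\ell\to0$. So $\mathcal P(H)$ is empty, and the first statement of theorem \ref{half} fails for $\alpha=1/2$.
\end{example}

\begin{example}
Let $H=\diag(h,1/h)$, where $\log h$ is the Weierstrass function
\[
\log h(t)=\sum_{k\geqslant1}2^{-k\alpha}\cos(2^kt),\qquad\alpha>0 .
\]
\begin{itemize}
\item If $\alpha>1$, then $H\in C^1$ and $\mathcal P(H)=\mathcal C$.
\item If $\alpha=1$, then $H$ is nowhere differentiable but belongs to the Zygmund class. It is PW by theorem \ref{zyg}, while a generic multiple $cH$ is not.
\item If $1/2<\alpha<1$, then $\mathcal P(H)$ is a dense set of the first category.
\item If $\alpha<1/2$, then the double integral in \eqref{B}, with $a=4\pi$, is at least of order $\ell^{1+2\alpha}$. Hence $\mathcal P(H)$ is empty.
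\end{itemize}
\end{example}

\end{document}
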